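\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Completely regular processes and the phase function]
{Completely regular multivariate processes and the phase function:
a short proof of the Treil--Volberg theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Treil--Volberg characterization of
completely regular multivariate stationary processes, with all six of its
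equivalent conditions. The matrix weighted inequalities of the original
proof are replaced by an identity for the two outer factors of the
spectral density and by one scalar subharmonic function.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the theorem of Treil
and Volberg \cite{TV} on completely regular multivariate processes. The
problem calls for an estimate in a space with a matrix weight, where
pointwise bounds on kernels do not help. In \cite{TV} this is handled by a
matrix weighted embedding theorem and a weighted Littlewood--Paley
inequality. We shall see that neither is needed. An algebraic identity
transfers the hypothesis from the weight to a unitary-valued function, and
the entries of that function can be treated one at a time, with no weight.

We begin with the definitions; see \cite{Roz,WM} for background. Let $m$ be
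normalized Lebesgue measure on the unit circle $\T$, and let $W\in L^1$
take values in the non-negative $d\times d$ matrices. A sequence of random
vectors $x(n)=(x_1(n),\dots,x_d(n))$, $n\in\Z$, is a stationary process
with \emph{spectral density} $W$ if
$\bE\,x_i(n)\overline{x_j(k)}=\widehat W_{ij}(n-k)$. Every such $W$ is the
density of some complex-valued process. Let $\mathcal X_n$ (the past) and
$\mathcal X^n$ (the future) be the closed spans of the variables $x_j(k)$
with $k<n$ and with $k\ge n$. The process is \emph{completely regular} if
$$
\rho_n:=\sup\bigl\{|\bE\,\xi\overline\eta|:\ \xi\in\mathcal X^n,\
\eta\in\mathcal X_0,\ \bE|\xi|^2\le1,\ \bE|\eta|^2\le1\bigr\}\to0
\quad\text{as } n\to\infty .
$$

Two earlier results place the problem in context. Neither is used in our
proof.

\begin{thm}[Helson, Sarason \cite{HS,Sar1,Sar2}]
For $d=1$, the non-zero densities of completely regular processes are the
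functions $|p|^2e^{\f}$, with $\f$ a real function of vanishing mean
oscillation (VMO) and $p$ a polynomial having all its zeros on $\T$.
\end{thm}

\begin{thm}[Peller \cite{Pe}]
\label{t-Pe}
The densities of completely regular processes of full rank are the
functions $P^*WP$, where $P$ is a matrix polynomial, the zeros of $\det P$
lie on $\T$, and $W$ is the density of a completely regular process with
$W^{-1}\in L^1$.
\end{thm}

So everything comes down to densities with an integrable inverse.

\subsection{The main result}

For an arc $I\subset\T$ put $|I|=m(I)$ and
$Q(I)=\{t\zeta:\zeta\in I,\ 1-|I|\le t<1\}$. A locally finite measure $\mu$
in the unit disk $\D$ is a \emph{vanishing Carleson measure} if
$\mu(Q(I))/|I|\to0$ as $|I|\to0$. Functions on $\T$ are extended to $\D$ by
the Poisson integral. In particular, $W^{-1}(\la)$ is the extension of
$W^{-1}$, and should be distinguished from $W(\la)^{-1}$.

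\begin{thm}[Treil, Volberg \cite{TV}]
\label{t-main}
For a stationary process whose density $W$ satisfies $W^{-1}\in L^1$, the
following conditions are equivalent:
\begin{enumerate}
\item the process is completely regular;
\item a process with density $W^{-1}$ is completely regular;
\item $\displaystyle\limsup_{|I|\to0}\Bigl\|
\Bigl(\frac1{|I|}\int_IW\,dm\Bigr)^{1/2}
\Bigl(\frac1{|I|}\int_IW^{-1}dm\Bigr)^{1/2}\Bigr\|=1$;
\item $\displaystyle\limsup_{|\la|\to1}
\bigl\|W(\la)^{1/2}\bigl(W^{-1}(\la)\bigr)^{1/2}\bigr\|=1$;
\item $\displaystyle\limsup_{|\la|\to1}\kappa(\la)=1$, where
$$
\kappa(\la)=\kappa_W(\la):=\det\bigl(W(\la)\bigr)
\exp\bigl(-[\log\det W](\la)\bigr);
$$
\item for $s=x$ and for $s=y$,
$$
\Bigl\|W(z)^{-1/2}\frac{\partial W(z)}{\partial s}W(z)^{-1/2}\Bigr\|^2
(1-|z|^2)\,dxdy
$$
is a vanishing Carleson measure.
\end{enumerate}
\end{thm}

Let us explain what changes in the proof and what is borrowed. The hard
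part is to deduce complete regularity, and in \cite{TV} it is deduced from
condition 6. We deduce it directly from condition 5. Write $W=F^*F=G^*G$
with $F$ and $\overline G$ outer. The key step (Lemma \ref{l-phase}) is
that the Poisson variance of each entry of the unitary function
$U=GF^{-1}$ is at most $4(\kappa-1)$. After that a scalar lemma gives
conditions 1 and 2 at the same time. Two other steps also become shorter.
The necessity no longer passes through the Riesz projection and the theory
of $(A_2)$ weights, and the equivalence $3\Longleftrightarrow4$ no longer
needs the John--Nirenberg theorem.

The function $U$ is the \emph{phase function}. Its use for complete
regularity, and its connection with VMO, are due to Peller and Khrushchev
\cite{PKh} for $d=1$ and to Peller \cite{Pe} in general. For $d=1$,
$\log\kappa$ is the entropy function, which Bessonov and Denisov \cite{BD}
use to bound mean oscillations; Lemma \ref{l-phase} is a matrix estimate in
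the same spirit. The scalar Lemma \ref{l-scalar} is classical in substance
\cite{Sar2}. We prove it by localizing Uchiyama's exponential trick (see
\cite[Appendix 3]{Nik}), which Treil \cite{Tr} applied to Hankel operators.
From \cite{TV} we keep the comparison of $F(\la)^*F(\la)$ with $W(\la)$
through determinants, the test function of Section \ref{s-nec}, and, in
essence, the argument for $5\Longleftrightarrow6$. All of these are proved
below.

We quote only the outer factorization (Theorem \ref{t-fact}), which
\cite{TV} also uses, and textbook facts on Hardy spaces and subharmonic
functions \cite{Gar,HK}. In particular, we do not use the Carleson
embedding theorem, $H^1$--BMO duality, or any theorem on Hankel operators.

\section{Plan of the proof}
\label{s-plan}

We shall prove $1\Longrightarrow5$ in Section \ref{s-nec},
$5\Longleftrightarrow6$ in Section \ref{s-carl}, and $5\Longrightarrow1$
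together with $5\Longrightarrow2$ in Section \ref{s-suff}. The hypotheses
are symmetric in $W$ and
$$
V:=W^{-1},
$$
so $1\Longrightarrow2$ also yields $2\Longrightarrow1$. Conditions 1, 2, 5,
6 will therefore be equivalent. In this section we attach conditions 4
and 3 to them.

For a probability measure $\mu$ on $\T$ with bounded density write
$W_\mu=\int W\,d\mu$. Integrating $(\id-AW)V(\id-WA)\ge0$ with
$A=(W_\mu)^{-1}$, we get
\begin{equation}
\label{jensen}
V_\mu\ge(W_\mu)^{-1}.
\end{equation}
So the eigenvalues of $W_\mu^{1/2}V_\mu W_\mu^{1/2}$ are at least $1$, and
along any family of measures
\begin{equation}
\label{three}
\|W_\mu^{1/2}V_\mu^{1/2}\|\to1
\ \Longleftrightarrow\ \det(W_\mu V_\mu)\to1
\ \Longleftrightarrow\ \tr(W_\mu V_\mu)\to d .
\end{equation}
Now $\det\bigl(W(\la)V(\la)\bigr)=\kappa_W(\la)\kappa_V(\la)$, and both
factors are at least $1$ (Lemma \ref{l-var} below). Hence condition 4 says
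that condition 5 holds for both $W$ and $V$, that is, that conditions 1
and 2 both hold.

It remains to compare Poisson averages with averages over arcs. Put
$$
p_\la(z)=\frac{1-|\la|^2}{|1-\overline\la z|^2},\qquad
d\omega_\la=p_\la\,dm .
$$
For $\la\ne0$ let $\ell=1-|\la|$, let $I_k$ be the closed arc with center
$\la/|\la|$ and $|I_k|=\min(1,2^k\ell)$, and let $Q_k$ be the closure of
$Q(I_k)$. Then in the closed disk
\begin{equation}
\label{kernel}
\frac1{27}\,\frac{\chi_{Q_0}}{|I_0|}\le p_\la\le
8\sum_{k\ge0}2^{-k}\frac{\chi_{Q_k}}{|I_k|}.
\end{equation}
Indeed, if $\la>0$ and $z=te^{i\theta}$, $|\theta|\le\pi$, then
$$
\max(\ell,\,1-t,\,|\theta|/\pi)\le|1-\la z|\le\ell+(1-t)+|\theta| .
$$
So $\ell\le|1-\la z|\le(2+\pi)\ell$ on $Q_0$, and $|1-\la z|\ge2^{k-1}\ell$
off $Q_{k-1}$.

\begin{lm}
Conditions 3 and 4 are equivalent.
\end{lm}

\begin{proof}
For positive definite matrices $A,B$ put
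$$
\Phi(A,B)=\tr(AB^{-1}+BA^{-1})-2d=\sum_i\bigl(t_i+t_i^{-1}-2\bigr)\ge0,
$$
where $t_i$ are the eigenvalues of $A^{-1/2}BA^{-1/2}$. Let
$$
D(\mu,\nu)=\iint\Phi\bigl(W(\xi),W(\zeta)\bigr)\,d\mu(\xi)\,d\nu(\zeta)
=\tr(W_\mu V_\nu+W_\nu V_\mu)-2d,
$$
and let $dm_I=|I|^{-1}\chi_I\,dm$, $m_k=m_{I_k}$. By \eqref{three},
condition 3 means that $D(m_I,m_I)\to0$, and condition 4 means that
$D(\omega_\la,\omega_\la)\to0$. Since $\Phi\ge0$, \eqref{kernel} gives
\begin{equation}
\label{sum}
27^{-2}D(m_0,m_0)\le D(\omega_\la,\omega_\la)\le
64\sum_{j,k\ge0}2^{-j-k}D(m_j,m_k).
\end{equation}
The left inequality proves $4\Longrightarrow3$.

Assume condition 3. For $j\le k$ we have $m_j\le2^{k-j}m_k$, so
$D(m_j,m_k)\le2^{k-j}D(m_k,m_k)$. Thus each term of the series in
\eqref{sum} tends to $0$ as $|\la|\to1$, and we only need a summable
majorant. Below $C$ denotes constants independent of $\la,j,k$.

The numbers $D(m_I,m_I)$ are bounded: for short arcs by condition 3, and
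for the others because $W,V\in L^1$. By \eqref{jensen},
$$
\Phi(W_{m_k},W_{m_{k+1}})\le D(m_k,m_{k+1})\le2D(m_{k+1},m_{k+1}).
$$
Hence $W_{m_{k+1}}\le CW_{m_k}$ for all $k$. Moreover, there is
$\delta\in(0,1)$ such that $W_{m_{k+1}}\le\frac32W_{m_k}$ whenever
$|I_{k+1}|\le\delta$ or $I_k=\T$. This leaves out at most
$2+\log_2(1/\delta)$ values of $k$, so $W_{m_k}\le C(3/2)^kW_{m_0}$. The
same holds for $V$. Therefore
$$
2^{-j-k}D(m_j,m_k)\le C(3/4)^{j+k}\tr(W_{m_0}V_{m_0})\le C(3/4)^{j+k},
$$
which is the required majorant.
\end{proof}

\section{Passing to function theory}

Let $L^2(W)$ be the space of $\C^d$-valued functions with the inner product
$(f,g)_W=\int_\T(Wf,g)\,dm$, and let $e_1,\dots,e_d$ be the standard basis
of $\C^d$. The correspondence $x_j(k)\mapsto z^ke_j$ extends to a
conjugate-linear isometry. (A real process is first complexified, which
does not change $\rho_n$.) Hence
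$$
\rho_n=\rho_n(W)=\sup\bigl\{|(f,g)_W|:\ f\in X^n,\ g\in X_0,\
\|f\|_W\le1,\ \|g\|_W\le1\bigr\},
$$
where $X^n$ and $X_0$ are the closed spans of $z^k\C^d$ with $k\ge n$ and
with $k<0$. Conditions 1 and 2 say that $\rho_n(W)\to0$ and
$\rho_n(V)\to0$.

\begin{thm}[Wiener--Masani \cite{WM}, Helson--Lowdenslager \cite{HL}; see
\cite{RR}]
\label{t-fact}
If $W\ge0$ and $W,\ \log\det W\in L^1$, then $W=F^*F$ a.e.\ on $\T$ for a
$d\times d$ matrix function $F$ with entries in $H^2$ which is outer: the
functions $Fq$, with $q$ an analytic vector polynomial, are dense in
$H^2(\C^d)$. The scalar function $\det F$ is outer too, so
$|\det F(\la)|^2=\exp\bigl([\log\det W](\la)\bigr)$.
\end{thm}

The theorem applies to our weight, since $-\tr V\le\log\det W\le\tr W$. We
apply it also to the entrywise conjugate $\overline W$, and conjugate back.
This gives
$$
W=F^*F=G^*G,\qquad F\text{ and }\overline G\text{ outer}.
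$$

Condition 5 says that these factors are almost constant with respect to
$\omega_\la$. To make this precise, denote the norm of $L^2(\omega_\la)$ by
$\|\cdot\|_\la$.

\begin{lm}
\label{l-var}
Let $H$ be $F$ or $G$, and put
$$
\beta_H(\la)=\max\bigl\{\|(H-H(\la))v\|_\la^2:\ v\in\C^d,\
(W(\la)v,v)=1\bigr\}.
$$
Then
$$
(1-\beta_H)^d\le1/\kappa\le1-\beta_H\le1,
$$
and $(W(\la)v,v)\le\kappa(\la)|H(\la)v|^2$ for all $v\in\C^d$.
\end{lm}

\begin{proof}
Since $H(\la)$ is the mean of $H$ with respect to $\omega_\la$,
$$
\|(H-H(\la))v\|_\la^2=(W(\la)v,v)-|H(\la)v|^2 .
$$
So $A=H(\la)W(\la)^{-1/2}$ is a contraction, and the least eigenvalue of
$A^*A$ is $1-\beta_H(\la)$. The product of all its eigenvalues is
$|\det A|^2=1/\kappa(\la)$. This gives the first claim. It also gives
$A^*A\ge\kappa(\la)^{-1}\id$, which is the second.
\end{proof}

\section{Necessity ($1\Longrightarrow5$)}
\label{s-nec}

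\begin{thm}
If $\rho_n(W)\to0$, then $\kappa(\la)\to1$ as $|\la|\to1$.
\end{thm}

\begin{proof}
By Lemma \ref{l-var} it is enough to show that $\beta_F(\la)\to0$. Let
$(W(\la)v,v)=1$. Then $|v|^2\le\|W(\la)^{-1}\|\le\tr V(\la)$ by
\eqref{jensen}, and
$$
g=\frac{(1-|\la|^2)^{1/2}}{z-\la}\,v
=(1-|\la|^2)^{1/2}\sum_{k\ge0}\la^kz^{-k-1}v
$$
is a unit vector in $X_0$. In the sum $Fg=(F-F(\la))g+F(\la)g$ the first
term belongs to $H^2(\C^d)$ and the second is orthogonal to it. Since $F$
is outer,
$$
\|(F-F(\la))v\|_\la=\|(F-F(\la))g\|_{L^2}
=\sup_q|(Fg,Fq)_{L^2}|=\sup_q|(g,q)_W|,
$$
where $q$ runs over the analytic polynomials with $\|q\|_W\le1$. Split $g$
into the first $n$ terms of its series and the remainder $\la^nz^{-n}g$. As
$|(z^{-n}g,q)_W|=|(g,z^nq)_W|\le\rho_n$, we obtain
$$
\beta_F(\la)^{1/2}\le
n\bigl(\|W(0)\|\,(1-|\la|^2)\tr V(\la)\bigr)^{1/2}+\rho_n .
$$
For fixed $n$ the first term tends to $0$ as $|\la|\to1$. Indeed,
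$(1-|\la|^2)p_\la\le4$, so for every $N>0$
$$
(1-|\la|^2)\tr V(\la)\le(1-|\la|^2)N+4\int_{\{\tr V>N\}}\tr V\,dm,
$$
and $V\in L^1$. Thus $\limsup_{|\la|\to1}\beta_F(\la)\le\rho_n^2$ for every
$n$.
\end{proof}

\section{Carleson measures ($5\Longleftrightarrow6$)}
\label{s-carl}

Put
$$
a(z)=\sum_{s=x,y}\tr\Bigl[\Bigl(W(z)^{-1/2}
\frac{\partial W(z)}{\partial s}W(z)^{-1/2}\Bigr)^2\Bigr],
\qquad d\mu=a(z)(1-|z|^2)\,dxdy .
$$
For Hermitian $A$ we have $\|A\|^2\le\tr A^2\le d\|A\|^2$, so condition 6
says that $\mu$ is a vanishing Carleson measure. This in turn is equivalent
to
$$
J(\la):=\int_\D p_\la\,d\mu\to0\qquad\text{as }|\la|\to1 .
$$
One direction is the left inequality in \eqref{kernel}. The other follows
from the right inequality by dominated convergence, because a vanishing
Carleson measure is finite and so has bounded ratios $\mu(Q(I))/|I|$.

\begin{thm}
Let $K=\log\kappa$. Then for $\la\in\D$ and $0<\e<1$
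$$
J(\la)\le4\pi K(\la)\le\frac{J(\la)}{\e}+8\pi d\log\frac1{1-\e}.
$$
Consequently, conditions 5 and 6 are equivalent.
\end{thm}

\begin{proof}
Differentiating $\partial_s\log\det(W(z))=\tr(W(z)^{-1}\partial_sW(z))$
once more and using $\Delta W=0$, we find $\Delta K=-a$. So $K$ is a
non-negative superharmonic function.

Its means over the circles $|z|=t$ tend to $0$ as $t\to1$. To see this,
apply Fatou's lemma to the non-negative functions
$\tr W(t\zeta)-\log\det(W(t\zeta))$. The integral of the trace does not
depend on $t$, so
$$
\limsup_{t\to1}\int_\T\log\det(W(t\zeta))\,dm(\zeta)
\le\int_\T\log\det W\,dm,
$$
as claimed. Hence the greatest harmonic minorant of $K$ is $0$. By the
Riesz decomposition theorem, $K$ is then the Green potential of
$-\Delta K$. With $b_\la(z)=(z-\la)/(1-\overline\la z)$ we thus have
$$
4\pi K(\la)=\iint_\D a\log\frac1{|b_\la|^2}\,dxdy,\qquad
J(\la)=\iint_\D a\,(1-|b_\la|^2)\,dxdy .
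$$
We compare the two integrals by means of the inequalities
$$
1-t\le\log\frac1t\le\frac{1-t}{\e}+\log^+\frac\e t,\qquad0<t\le1 .
$$
Only the last term needs attention. Harnack's inequality
$|\nabla w|\le2w/(1-|z|^2)$ for the positive harmonic functions
$w=(W(z)v,v)$ gives $a\le8d(1-|z|^2)^{-2}$. The measure
$(1-|z|^2)^{-2}dxdy$ is M\"obius invariant, so
\[
\iint_\D a\log^+\frac{\e}{|b_\la|^2}\,dxdy
\le8\pi d\int_0^\e\frac{\log(\e/t)}{(1-t)^2}\,dt
=8\pi d\log\frac1{1-\e}. \qedhere
\]
\end{proof}

\section{The phase function and a scalar estimate}

Since $F^*F=G^*G$, the function $U=GF^{-1}$ is unitary a.e.\ on $\T$. For a
scalar function $u\in L^\infty(\T)$ consider its variance with respect to
$\omega_\la$,
$$
\gamma_u(\la)=\min_{c\in\C}\|u-c\|_\la^2=[\,|u|^2\,](\la)-|u(\la)|^2 .
$$
The next lemma is what removes the weight from the problem.

\begin{lm}
\label{l-phase}
Every entry $u$ of $U$ satisfies $\gamma_u\le4(\kappa-1)$ in $\D$.
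\end{lm}

\begin{proof}
Fix $\la$ and $j$, and let $v=F(\la)^{-1}e_j$. Since $UF=G$,
$$
Ue_j-G(\la)v=(G-G(\la))v-U\,(F-F(\la))v .
$$
By Lemma \ref{l-var} and the unitarity of $U$, each of the two terms on the
right has squared norm in $L^2(\omega_\la)$ at most
$$
(1-1/\kappa)(W(\la)v,v)\le(\kappa-1)|F(\la)v|^2=\kappa-1 .
$$
So the $j$th column of $U$ is within $2(\kappa-1)^{1/2}$ of a constant
vector.
\end{proof}

\begin{lm}
\label{l-scalar}
Let $\|u\|_\infty\le1$, $\e>0$, $0<r<1$, and suppose that
$\gamma_u\le\e^2$ in the annulus $r^3<|z|<1$. Then for $n\ge0$
$$
\Bigl|\int_\T uh\,dm\Bigr|\le(16\e+3r^n)\|h\|_1,\qquad h\in z^nH^1 .
$$
\end{lm}

\begin{proof}
We may assume that $h$ is a polynomial, $\|h\|_1=1$ and
$\int uh\,dm\ge0$. Put $\f=1-\gamma_u/\e^2$, so that $0\le\f\le1$ in the
annulus. We claim that
$$
S=\e(1+e^{\f})|h|-\re(uh)
$$
is subharmonic there. Since $u$ and $[\,|u|^2\,]$ are harmonic,
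$\partial\db\f=\e^{-2}(|\partial u|^2+|\db u|^2)$. Away from the zeros of
$h$ apply the formula
$\partial\db e^\psi=e^\psi(\partial\db\psi+|\partial\psi|^2)$ to
$\psi=\log|h|$ and to $\psi=\f+\log|h|$. Together with
$\partial\db(uh)=h'\,\db u$, it gives
$$
\partial\db S\ge\frac{\e|h'|^2}{4|h|}+\frac{|h|\,|\db u|^2}{\e}
-|h'|\,|\db u|\ge0 .
$$
The finitely many zeros of $h$ are removable because $S$ is continuous, and
the claim follows.

The mean $M(t)=\int_\T S(t\zeta)\,dm(\zeta)$ of a function subharmonic in
an annulus is a convex function of $\log t$. Therefore
$$
2M(r)-M(r^2)\le\lim_{t\to1}M(t)\le4\e-\int_\T uh\,dm .
$$
Since $h\in z^nH^1$, we have $\int_\T|h(t\zeta)|\,dm(\zeta)\le t^n$. So
$|M(r)|$ and $|M(r^2)|$ are at most $4\e+r^n$, and the lemma follows.
\end{proof}

\section{Proof of the implications $5\Longrightarrow1$ and
$5\Longrightarrow2$}
\label{s-suff}

Assume condition 5. Given $\e>0$, choose $r\in(0,1)$ so that
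$4(\kappa-1)\le\e^2$ for $r^3<|z|<1$. By Lemma \ref{l-phase}, Lemma
\ref{l-scalar} applies to every entry $u_{ij}$ of $U$. Let $f$ and $g$ be
trigonometric polynomials with frequencies $\ge n$ and $<0$ respectively,
and let $\|f\|_W,\|g\|_W\le1$. Since $W=G^*UF$,
$$
(f,g)_W=\int_\T(UFf,Gg)\,dm=\sum_{i,j}\int_\T u_{ij}h_{ij}\,dm,
\qquad h_{ij}=(Ff)_j\,\overline{(Gg)_i}.
$$
Here $h_{ij}\in z^nH^1$ and $\|h_{ij}\|_1\le\|f\|_W\|g\|_W\le1$. Hence
\begin{equation}
\label{rate}
\rho_n(W)\le d^2(16\e+3r^n).
\end{equation}
Letting $n\to\infty$ and then $\e\to0$, we get condition 1.

To get condition 2, note that the entries of $F^{-1}$ lie in the Smirnov
class $N^+$, by Cramer's rule and because $\det F$ is outer. They are
square integrable, since $F^{-1}(F^{-1})^*=V\in L^1$. So they belong to
$N^+\cap L^2=H^2$, and the same is true for $\overline G^{\,-1}$. Put
$F_1=(G^{-1})^*$ and $G_1=(F^{-1})^*$. Then $F_1$ and $\overline{G_1}$ have
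entries in $H^2$, and
$$
V=F_1^*F_1=G_1^*G_1=G_1^*U^*F_1 .
$$
As $\gamma_{\overline u}=\gamma_u$, the argument above, with $F_1,G_1,U^*$
in place of $F,G,U$, gives the bound \eqref{rate} for $\rho_n(V)$. This
completes the proof of Theorem \ref{t-main}. \qed

\begin{thebibliography}{99}

\bibitem{BD} {\sc R. Bessonov and S. Denisov}, Zero sets, entropy, and
pointwise asymptotics of orthogonal polynomials, arXiv:1911.11280.

\bibitem{Gar} {\sc J. B. Garnett}, ``Bounded analytic functions,'' Academic
Press, New York, 1981.

\bibitem{HK} {\sc W. K. Hayman and P. B. Kennedy}, ``Subharmonic
functions,'' Vol.~I, Academic Press, London, 1976.

\bibitem{HL} {\sc H. Helson and D. Lowdenslager}, Prediction theory and
Fourier series in several variables, {\em Acta Math.} {\bf 99} (1958),
165--202.

\bibitem{HS} {\sc H. Helson and D. Sarason}, Past and future, {\em Math.
Scand.} {\bf 21} (1967), 5--16.

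\bibitem{Nik} {\sc N. K. Nikolski}, ``Treatise on the shift operator,''
Springer, Berlin, 1986.

\bibitem{Pe} {\sc V. V. Peller}, Hankel operators and multivariate
stationary processes, {\em Proc. Sympos. Pure Math.} {\bf 51}, Part 1,
Amer. Math. Soc., Providence, RI, 1990, 357--371.

\bibitem{PKh} {\sc V. V. Peller and S. V. Khrushchev}, Hankel operators,
best approximations, and stationary Gaussian processes, {\em Russian Math.
Surveys} {\bf 37} (1982), no.~1, 61--144.

\bibitem{RR} {\sc M. Rosenblum and J. Rovnyak}, ``Hardy classes and
operator theory,'' Oxford University Press, New York, 1985.

\bibitem{Roz} {\sc Yu. A. Rozanov}, ``Stationary random processes,''
Holden-Day, San Francisco, 1967.

\bibitem{Sar1} {\sc D. Sarason}, An addendum to ``Past and future,'' {\em
Math. Scand.} {\bf 30} (1972), 62--64.

\bibitem{Sar2} {\sc D. Sarason}, Functions of vanishing mean oscillation,
{\em Trans. Amer. Math. Soc.} {\bf 207} (1975), 391--405.

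\bibitem{Tr} {\sc S. Treil}, A remark on the reproducing kernel thesis for
Hankel operators, arXiv:1201.0063.

\bibitem{TV} {\sc S. Treil and A. Volberg}, Completely regular multivariate
stationary processes and the Muckenhoupt condition, {\em Pacific J. Math.}
{\bf 190} (1999), 361--382; arXiv:math/9712279.

\bibitem{WM} {\sc N. Wiener and P. Masani}, The prediction theory of
multivariate stochastic processes, I, {\em Acta Math.} {\bf 98} (1957),
111--150.

\end{thebibliography}
\end{document}
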